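\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bh}{{\bf h}}
\newcommand{\bpi}{\bm{\pi}}
\newcommand{\dist}{{\sf dist}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Invariance Principle for the Multi-slice}
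\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Braverman, Khot, Lifshitz and Minzer proved that the expectation of a product of functions on multi-slices, under a connected distribution, is close to a corresponding expectation over a product space. We give a short, self-contained proof of this theorem, with an explicit error term that is polynomial in the parameters of the distribution and the couplings. The proof uses no representation theory, trace method, hypercontractivity or degree decomposition. Its main step is a variance computation for sampling without replacement.
\end{abstract}

\section{Introduction}
An invariance principle allows one to move a question from one probability space to another that is better understood. The best known example in theoretical computer science is due to Mossel, O'Donnell and Oleszkiewicz~\cite{MOO}, who compare product spaces with Gaussian space. Mossel~\cite{Mos} extended it to several functions with correlated inputs, and versions for the Boolean slice were obtained in~\cite{FKMW,FM}. Braverman, Khot, Lifshitz and Minzer~\cite{BKLM} then established an invariance principle between multi-slices and product spaces. They used it to derive hardness of approximation results with perfect completeness from the Rich $2$-to-$1$ Games Conjecture.

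The purpose of this paper is to give an elementary proof of their main theorem.

\subsection{The multi-slice}
We first set up the objects that appear in the statement, following~\cite{BKLM}.

\begin{definition}
Let $\vec{k}=(k_1,\ldots,k_m)$ be non-negative integers with sum $n$. The \emph{multi-slice} $\U_{\vec k}$ consists of the strings in $[m]^n$ with $k_a$ occurrences of $a$, for every $a\in[m]$. It is \emph{$\alpha$-balanced} if $\min_a k_a\geq \alpha n$. We write $\nu_{\vec k}$ for the distribution $\nu_{\vec k}(a)=k_a/n$ on $[m]$.
\end{definition}

Multi-slices always carry the uniform measure. A distribution on strings, or on tuples of strings, is \emph{symmetric} if it is unchanged when any one permutation of $[n]$ is applied to the coordinates of all the strings.

\begin{definition}
A \emph{$\zeta$-coupling} between two symmetric distributions on $\Sigma^n$ is a symmetric distribution $\C$ of pairs $(\bx,\by)$ that has the two given marginals and satisfies $\Pr[\bx_j\neq\by_j]\leq\zeta$ for all $j\in[n]$. A coupling $\C$ between $\U_{\vec k}$ and $\nu_{\vec k}^{\otimes n}$ lifts a function $f\colon\U_{\vec k}\to\R$ to the product space by
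\[
\T_{\C}f(y)=\E_{(\bx,\by)\sim\C}\left[f(\bx)\mid \by=y\right].
\]
\end{definition}

An \emph{$(\alpha,\zeta)$-coupling} in the sense of~\cite{BKLM} is a $\zeta$-coupling for which, in addition, $\bx$ and $\by$ differ in at least $\eps n$ coordinates with probability at most $\alpha^{-1}e^{-\alpha\eps^2n}$, for all $\eps>0$. We will not need this condition.

Now take multi-slices $\U_{\vec k(i)}\subseteq[m_i]^n$ for $i\in[r]$, and put $\Omega=[m_1]\times\cdots\times[m_r]$. We regard a tuple $x=(x(1),\ldots,x(r))$ as a string in $\Omega^n$, and write $x(-i)$ for the tuple with $x(i)$ removed.

\begin{definition}
Let $\mu$ be a symmetric distribution on $\prod_i\U_{\vec k(i)}$. For $\vec a\in\Omega$, let $\mu_{\vec a}=\Pr_{\bx\sim\mu}[\bx_j=\vec a]$, which does not depend on $j$. We call $\mu$ \emph{$\alpha$-admissible} if every non-zero $\mu_{\vec a}$ is at least $\alpha$. The \emph{product version} $\tilde\mu$ is the law of a string in $\Omega^n$ with independent coordinates, each equal to $\vec a$ with probability $\mu_{\vec a}$.
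\end{definition}

\begin{definition}\label{def:connected}
Let $H_i$ be the bipartite graph whose edges are the pairs $(x(i),x(-i))$ for $x$ in the support of $\mu$, and whose vertices are the endpoints of these edges. We call $\mu$ \emph{connected} if $H_1,\ldots,H_r$ are all connected.
\end{definition}

We prove the invariance principle in the following form.

\begin{thm}\label{thm:main}
Let $\alpha,\zeta\in(0,1]$, $M>0$ and $n,r\in\mathbb{N}$. Assume that
\begin{itemize}
\item for each $i\in[r]$, the multi-slice $\U_{\vec k(i)}\subseteq[m_i]^n$ is $\alpha$-balanced, and $\C_i$ is a $\zeta$-coupling between it and $\nu_{\vec k(i)}^{\otimes n}$;
\item $\mu$ is an $\alpha$-admissible and connected distribution on $\prod_i\U_{\vec k(i)}$;
\item a $\zeta$-coupling between $\mu$ and $\tilde\mu$ exists.
\end{itemize}
If the functions $f_i\colon\U_{\vec k(i)}\to\R$ satisfy $\norm{f_i}_{2r}\leq M$, then
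\[
\left|\E_{\bx\sim\mu}\left[\prod_{i=1}^r f_i(\bx(i))\right]-\E_{\by\sim\tilde\mu}\left[\prod_{i=1}^r\T_{\C_i}f_i(\by(i))\right]\right|
\leq M^r\left(\frac{25r\,\zeta^{1/4}}{\alpha}+\frac{8}{\alpha^2n}\right).
\]
\end{thm}

Given $\eps>0$, the right hand side is at most $\eps$ whenever $\zeta\leq\left(\alpha\eps/(50rM^r)\right)^4$ and $n\geq 16M^r/(\alpha^2\eps)$. As every $(\alpha,\zeta)$-coupling is a $\zeta$-coupling, Theorem~\ref{thm:main} contains the main theorem of Braverman, Khot, Lifshitz and Minzer~\cite[Theorem 1.11]{BKLM} in full.

The original proof, which is the only earlier one we know of, separates low and high degrees. It shows that the high degrees are contracted exponentially, by combining the trace method with dimension bounds for representations of $S_n$, in two separate ranges of the degree. It also needs hypercontractivity on both domains, and a proof that $\T_{\C}$ nearly commutes with degree truncation. Later work in this direction relies on similar tools. Amireddy, Behera, Srinivasan and Sudan~\cite{ABSS} bound singular values of symmetric walks on multi-slices through representation theory. Huang and Ye~\cite{HY} use the contraction theorem of~\cite{BKLM} to approximate symmetrized averages by polynomials in the joint statistics of two strings, in a setting close to that of our Theorem~\ref{thm:bilinear}.

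\begin{remark}
Our argument bypasses the exponential contraction theorem and does not reprove it. We also make no claim that the exponent $1/4$ is optimal. The invariance principle of~\cite{BKLM} for low-degree functions is not needed for Theorem~\ref{thm:main}, but its balanced case follows from one of our lemmas; see Section~\ref{sec:low}.
\end{remark}

\subsection{Our techniques}
For a tuple $x\in\prod_i\U_{\vec k(i)}$ and a uniformly random permutation $\bpi$ of the coordinates, let
\begin{equation}\label{eq:Phi}
\Phi(x)=\E_{\bpi}\left[\prod_{i=1}^r f_i(\bpi x(i))\right].
\end{equation}
By symmetry, the two expectations in Theorem~\ref{thm:main} equal $\E[\Phi(\bx)]$ and $\E[\Phi(\bx')]$, for random tuples $\bx,\bx'$ that are close in Hamming distance. The theorem is thus a statement about the continuity of $\Phi$. Changing one component at a time reduces it to the case of two functions $f$ and $g$, which we handle in three steps.
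\begin{enumerate}
\item Let $F$ be the conditional expectation of $g$ given the input of $f$. Swapping two random coordinates changes $F$ by only $O(1/\sqrt n)$ in $L^2$. The reason is that some swaps leave the input of $g$ unchanged, and these swaps form a large random sample of all swaps.
\item The effects of disjoint swaps add up in squares. Hence rearranging $\zeta n$ random coordinates changes $F$ by $O(\sqrt\zeta)$.
\item The worst $f$ is a difference of two such conditional expectations, so the first two steps apply to it.
\end{enumerate}
The first step is the heart of the proof. It uses an antisymmetric function of an exchangeable pair, a device from Stein's method~\cite{Ste,Cha}, followed by a routine path argument of the kind in~\cite{DS}. The second step rests on Enflo's inequality~\cite{Enf}, and the third is a form of the standard $TT^*$ argument. The hybrid reduction to two functions is also used in~\cite{BKLM}.

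\section{Preliminaries}
\paragraph{Notations.}
Random variables are set in boldface, and $\bpi$ is always uniform in $S_n$. A permutation acts on strings by $(\pi x)_{\pi(j)}=x_j$. In particular, $\bpi x$ is uniform on the multi-slice containing $x$. The transposition of $p$ and $q$ is denoted $\tau_{p,q}$, with $\tau_{p,p}$ the identity, and $\Delta(x,x')$ is the Hamming distance. Norms and inner products are taken with respect to probability measures.

\smallskip
We use two classical facts, whose proofs we include.

\begin{fact}[Sampling without replacement]\label{fact:sampling}
Let $A$ be a finite set, $\phi\colon A\to\R$, and let ${\bf I}$ be a uniformly random subset of $A$ of size $t\geq1$. Then
\[
\E\Big[\Big(\avg_{u\in{\bf I}}\phi(u)-\avg_{u\in A}\phi(u)\Big)^2\Big]\leq\frac1t\avg_{u\in A}\phi(u)^2.
\]
\end{fact}
\begin{proof}
Subtracting the mean of $\phi$ does not increase the right hand side, so assume that the mean is $0$. Then $\sum_{u\neq v}\phi(u)\phi(v)=-\sum_u\phi(u)^2\leq0$. Thus, when the square is expanded, the off-diagonal terms have non-positive total expectation, and the diagonal terms give the right hand side.
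\end{proof}

\begin{fact}[Enflo's inequality~\cite{Enf}]\label{fact:enflo}
Let $\phi\colon\{0,1\}^t\to\R$, let ${\bf u}\in\{0,1\}^t$ be uniform, and let $e_1,\ldots,e_t$ be the unit vectors. Then
\[
\E\left[(\phi({\bf u})-\phi({\bf u}\oplus\vec 1))^2\right]\leq\sum_{j=1}^t\E\left[(\phi({\bf u})-\phi({\bf u}\oplus e_j))^2\right].
\]
\end{fact}
\begin{proof}
By Parseval, the two sides are $4\sum_{|S|\text{ odd}}\widehat\phi(S)^2$ and $4\sum_S|S|\widehat\phi(S)^2$.
\end{proof}

\section{The bilinear case}
Throughout this section, $\U\subseteq[m]^n$ is a multi-slice in which every symbol occurs, and $\mathcal V\subseteq\Gamma^n$ is an arbitrary multi-slice over a finite alphabet $\Gamma$.

\begin{definition}
Let $x\in\U$, $z\in\mathcal V$ and $\ell>0$. Two distinct symbols $a,b\in[m]$ are \emph{linked} if, for some $c\in\Gamma$, each of $(a,c)$ and $(b,c)$ occurs at least $\ell$ times among the pairs $(x_j,z_j)$. We say that $(x,z)$ is \emph{$\ell$-connected} if the links form a connected graph on $[m]$.
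\end{definition}

\begin{thm}\label{thm:bilinear}
Let $x,x'\in\U$ and $z\in\mathcal V$ be such that both $(x,z)$ and $(x',z)$ are $\ell$-connected. Then for all $f\colon\U\to\R$ and $g\colon\mathcal V\to\R$,
\[
\left|\E\left[\big(f(\bpi x)-f(\bpi x')\big)\,g(\bpi z)\right]\right|\leq5\sqrt m\left(\frac{\Delta(x,x')}{\ell}\right)^{1/4}\norm f_2\norm g_2.
\]
\end{thm}

We measure the smoothness of a function $F\colon\U\to\R$ by
\[
\dist_F(y,y')=\norm{F(\bpi y)-F(\bpi y')}_2,
\qquad
\theta(F)=\max_{y\in\U,\ p,q\in[n]}\dist_F(y,\tau_{p,q}y).
\]
The quantity $\dist_F$ satisfies the triangle inequality, and it is unchanged when the same permutation is applied to $y$ and $y'$. Consequently $\dist_F(y,\tau_{p,q}y)$ depends only on the two symbols $y_p=a$ and $y_q=b$. We denote it by $\theta_{a,b}(F)$, and note that it vanishes when $a=b$.

\subsection{Conditional expectations are insensitive to a swap}
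\begin{lemma}\label{lem:one}
Let $(x,z)$ be $\ell$-connected, let $g\colon\mathcal V\to\R$, and define $F(y)=\E[g(\bpi z)\mid\bpi x=y]$. Then $\theta(F)\leq 8m\norm g_2/\sqrt\ell$.
\end{lemma}
\begin{proof}
Write $\theta_{a,b}=\theta_{a,b}(F)$.

\paragraph{Linked symbols.}
Suppose that $a$ and $b$ are linked through $c$. Put
\[
A=\{p: x_p=a\},\quad B=\{q: x_q=b\},\quad I=\{p\in A: z_p=c\},\quad J=\{q\in B: z_q=c\},
\]
so that $|I|,|J|\geq\ell$. For $p\in A$ and $q\in B$, define
\[
\bh_{p,q}=F(\bpi x)-F(\bpi\tau_{p,q}x),
\]
and note that $\norm{\bh_{p,q}}_2=\theta_{a,b}$. For non-empty $P\subseteq A$ and $Q\subseteq B$, let $\bh_{P,Q}$ be the average of $\bh_{p,q}$ over $P\times Q$. By the triangle inequality, $\norm{\bh_{P,Q}}_2\leq\theta_{a,b}$.

If $p\in I$ and $q\in J$, then $\tau_{p,q}z=z$. Replacing $\bpi$ by $\bpi\tau_{p,q}$ therefore preserves $g(\bpi z)$ and negates $\bh_{p,q}$. Hence
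\begin{equation}\label{eq:zero}
\E\left[g(\bpi z)\,\bh_{I,J}\right]=0.
\end{equation}

Next, condition on $\bpi x=y$. Since $\pi\tau_{p,q}=\tau_{\pi(p),\pi(q)}\pi$, the variable $\bh_{P,Q}$ is the average of the fixed function $(u,v)\mapsto F(y)-F(\tau_{u,v}y)$ over $\bpi(P)\times\bpi(Q)$. The sets $\bpi(A)$ and $\bpi(B)$ are determined by $y$, so $\bh_{A,B}$ is a function of $\bpi x$ alone. By the definition of $F$,
\begin{equation}\label{eq:energy}
\E\left[g(\bpi z)\,\bh_{A,B}\right]=\E\left[F(\bpi x)\,\bh_{A,B}\right]=\tfrac12\theta_{a,b}^2.
\end{equation}
The last equality holds for each $\bh_{p,q}$ separately, because $F(\bpi x)$ and $F(\bpi\tau_{p,q}x)$ have the same $2$-norm.

Under the same conditioning, $\bpi(I)\subseteq\bpi(A)$ and $\bpi(J)\subseteq\bpi(B)$ are independent, uniformly random subsets of sizes $|I|$ and $|J|$. We apply Fact~\ref{fact:sampling} to $\bpi(I)$ given $(\bpi x,\bpi(J))$, and then to $\bpi(J)$ given $\bpi x$. After taking expectations, this gives
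\[
\norm{\bh_{I,J}-\bh_{A,J}}_2^2\leq\frac1\ell\avg_{p\in A}\norm{\bh_{\{p\},J}}_2^2\leq\frac{\theta_{a,b}^2}{\ell},
\qquad
\norm{\bh_{A,J}-\bh_{A,B}}_2^2\leq\frac1\ell\avg_{q\in B}\norm{\bh_{A,\{q\}}}_2^2\leq\frac{\theta_{a,b}^2}{\ell}.
\]
Subtracting~\eqref{eq:zero} from~\eqref{eq:energy} and using Cauchy--Schwarz, we obtain
\[
\tfrac12\theta_{a,b}^2=\E\left[g(\bpi z)(\bh_{A,B}-\bh_{I,J})\right]\leq\norm g_2\cdot\frac{2\theta_{a,b}}{\sqrt\ell}.
\]
Thus $\theta_{a,b}\leq4\norm g_2/\sqrt\ell$ whenever $a$ and $b$ are linked.

\paragraph{Arbitrary symbols.}
For distinct $a,b,b'\in[m]$, the three swaps
\[
(a,b,b')\to(b,a,b')\to(b',a,b)\to(b',b,a)
\]
exchange $a$ with $b'$, so $\theta_{a,b'}\leq2\theta_{a,b}+\theta_{b,b'}$. By induction, two symbols $a,b'$ joined by a simple path of $t$ links satisfy $\theta_{a,b'}\leq(2t-1)\cdot4\norm g_2/\sqrt\ell$. Any two distinct symbols are joined by such a path with $t<m$.
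\end{proof}

\subsection{From one swap to many}
\begin{lemma}\label{lem:many}
For all $F\colon\U\to\R$ and $y,y'\in\U$, we have $\dist_F(y,y')\leq\sqrt{2\Delta(y,y')}\;\theta(F)$.
\end{lemma}
\begin{proof}
First let $\rho=\tau_1\cdots\tau_t$ be a product of disjoint transpositions, and let $w\in\U$. Apply Fact~\ref{fact:enflo} to $\phi(u)=F(\bpi\tau_1^{u_1}\cdots\tau_t^{u_t}w)$ and average over $\bpi$. The transpositions commute, and $\bpi\tau_1^{u_1}\cdots\tau_t^{u_t}$ is uniform for each $u$, so we get
\begin{equation}\label{eq:involution}
\dist_F(w,\rho w)^2\leq\sum_{j=1}^t\dist_F(w,\tau_jw)^2\leq t\,\theta(F)^2.
\end{equation}

Now let $s=\Delta(y,y')$. The two strings have the same symbol counts, so $y'=\sigma y$ for a permutation $\sigma$ supported on the $s$ coordinates where they differ. Identify each cycle of $\sigma$ with the map $v\mapsto v+1$ on a cyclic group. This map is the reflection $v\mapsto-v$ followed by the reflection $v\mapsto1-v$. Hence $\sigma=\rho_2\rho_1$, where each of $\rho_1,\rho_2$ is a product of at most $s/2$ disjoint transpositions. By~\eqref{eq:involution},
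\[
\dist_F(y,y')\leq\dist_F(y,\rho_1y)+\dist_F(\rho_1y,\rho_2\rho_1y)\leq2\sqrt{s/2}\;\theta(F).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bilinear}}
Define $F(y)=\E[g(\bpi z)\mid\bpi x=y]$ and $F'(y)=\E[g(\bpi z)\mid\bpi x'=y]$, and let $G=F-F'$. Both $\bpi x$ and $\bpi x'$ are uniform on $\U$, so every $f\colon\U\to\R$ satisfies
\begin{equation}\label{eq:dual}
\E\left[\big(f(\bpi x)-f(\bpi x')\big)\,g(\bpi z)\right]=\inner fG.
\end{equation}
It therefore suffices to bound $\norm G_2$. Lemma~\ref{lem:one} applies to both $F$ and $F'$, giving
\[
\theta(G)\leq\theta(F)+\theta(F')\leq16m\norm g_2/\sqrt\ell.
\]
Take $f=G$ in~\eqref{eq:dual}, and use Cauchy--Schwarz and Lemma~\ref{lem:many}:
\[
\norm G_2^2\leq\dist_G(x,x')\norm g_2\leq\sqrt{2\Delta(x,x')}\;\theta(G)\norm g_2\leq25m\sqrt{\frac{\Delta(x,x')}{\ell}}\;\norm g_2^2.
\]
Taking square roots and returning to~\eqref{eq:dual} completes the proof.\qed

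\section{The multi-linear case}
We now prove Theorem~\ref{thm:main}. Let $\Omega_+=\{\vec a\in\Omega:\mu_{\vec a}>0\}$ and $\ell=\alpha n/4$. Admissibility gives $|\Omega_+|\leq1/\alpha$, and balance gives $m_i\leq1/\alpha$. Call a tuple $w\in\prod_i\U_{\vec k(i)}$ \emph{typical} if every $\vec a\in\Omega_+$ occurs in it at least $\ell$ times. Symbols outside $\Omega_+$ are allowed to occur as well.

\begin{claim}\label{claim:typical}
If $w$ is typical, then $(w(i),w(-i))$ is $\ell$-connected for every $i\in[r]$.
\end{claim}
\begin{proof}
Suppose not. Then some non-empty proper subset $K\subset[m_i]$ has no link to its complement. Write the elements of $\Omega$ as pairs $(a,c)$, where $a$ is the $i$th entry. Since $w$ is typical, there is no $c$ with $(a,c),(b,c)\in\Omega_+$, $a\in K$ and $b\notin K$.

Every $x$ in the support of $\mu$ lies in $\Omega_+^n$, so the set $\{j:x(i)_j\in K\}$ is determined by $x(-i)$. This set is therefore the same for any two edges of $H_i$ that share a vertex. As $H_i$ is connected, it is the same for all $x$ in the support of $\mu$. By the symmetry of $\mu$, it must be $\emptyset$ or $[n]$. This is impossible, because every symbol of $[m_i]$ occurs in $x(i)$.
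\end{proof}

\paragraph{Both expectations are averages of $\Phi$.}
Draw $(\bx,\by)$ from a $\zeta$-coupling between $\mu$ and $\tilde\mu$. Note that $\by(i)\sim\nu_{\vec k(i)}^{\otimes n}$. Given $(\bx,\by)$, independently for each $i$, draw $\bx'(i)\in\U_{\vec k(i)}$ from $\C_i$ conditioned on its second string being $\by(i)$. Then $(\bx'(i),\by(i))\sim\C_i$, and
\[
\E\Big[\prod_if_i(\bx'(i))\;\Big|\;\by\Big]=\prod_i\T_{\C_i}f_i(\by(i)).
\]
The law of $\bx$ is symmetric, and so is the law of $\bx'$, because $\tilde\mu$ and the $\C_i$ are. With $\Phi$ as in~\eqref{eq:Phi}, the quantity to be bounded is therefore $\left|\E[\Phi(\bx)-\Phi(\bx')]\right|$.

\paragraph{The hybrids are typical.}
For $0\leq i\leq r$, let
\[
\bw^i=(\bx'(1),\ldots,\bx'(i),\bx(i+1),\ldots,\bx(r)),
\]
so that $\bw^0=\bx$ and $\bw^r=\bx'$. Let $\mathcal E$ be the event that $\bw^0,\ldots,\bw^r$ are all typical.

\begin{claim}\label{claim:event}
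$\Pr[\overline{\mathcal E}]\leq\dfrac{4(r+1)\zeta}{\alpha}+\dfrac{4}{\alpha^2n}$.
\end{claim}
\begin{proof}
Let ${\bf S}$ be the set of coordinates on which $\bx$ or $\bx'$ differs from $\by$. Every hybrid agrees with $\by$ outside ${\bf S}$. Hence $\mathcal E$ holds provided that $|{\bf S}|\leq\alpha n/4$ and that every $\vec a\in\Omega_+$ occurs at least $\alpha n/2$ times in $\by$.

Since $\E[|{\bf S}|]\leq(r+1)\zeta n$, the first condition fails with probability at most $4(r+1)\zeta/\alpha$, by Markov's inequality. The number of occurrences of $\vec a\in\Omega_+$ in $\by$ is binomial with mean at least $\alpha n$. By Chebyshev's inequality, it is below $\alpha n/2$ with probability at most $4/(\alpha n)$. A union bound over $\Omega_+$ finishes the proof.
\end{proof}

\paragraph{Comparing consecutive hybrids.}
Fix an outcome in $\mathcal E$ and an index $i\in[r]$. The tuples $\bw^{i-1}$ and $\bw^i$ have the same components other than the $i$th. Let $z$ be the string formed by these components, over the alphabet $\Gamma=\prod_{j\neq i}[m_j]$. On the multi-slice containing $z$, define $g(v)=\prod_{j\neq i}f_j(v(j))$. Each $\bpi z(j)$ is uniform on $\U_{\vec k(j)}$, so H\"older's inequality gives $\norm g_2\leq\prod_{j\neq i}\norm{f_j}_{2r}\leq M^{r-1}$. Also, $\norm{f_i}_2\leq M$. By Claim~\ref{claim:typical} we may apply Theorem~\ref{thm:bilinear}, which yields
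\[
\left|\Phi(\bw^{i-1})-\Phi(\bw^i)\right|\leq\frac{5M^r}{\sqrt\alpha}\left(\frac{\Delta(\bx(i),\bx'(i))}{\ell}\right)^{1/4}.
\]
We have $\E[\Delta(\bx(i),\bx'(i))]\leq2\zeta n$. Summing over $i$ and using Jensen's inequality,
\[
\E\left[1_{\mathcal E}\left|\Phi(\bx)-\Phi(\bx')\right|\right]\leq\frac{5rM^r}{\sqrt\alpha}\left(\frac{8\zeta}{\alpha}\right)^{1/4}\leq M^r\,\frac{9r\,\zeta^{1/4}}{\alpha}.
\]
Finally, H\"older's inequality gives $|\Phi|\leq M^r$ at every tuple, so by Claim~\ref{claim:event},
\[
\E\left[1_{\overline{\mathcal E}}\left|\Phi(\bx)-\Phi(\bx')\right|\right]\leq2M^r\Pr[\overline{\mathcal E}]\leq M^r\left(\frac{16r\,\zeta^{1/4}}{\alpha}+\frac{8}{\alpha^2n}\right).
\]
Adding the last two bounds proves Theorem~\ref{thm:main}.\qed

\section{Low-degree functions}\label{sec:low}
This section is not used in the proof of Theorem~\ref{thm:main}. A function on a multi-slice has \emph{degree at most $d$} if it is a sum of functions that each depend on at most $d$ coordinates. Lemma~\ref{lem:many} gives the following version of the low-degree principle~\cite[Lemma 1.6]{BKLM}.\footnote{There the bound is $8\sqrt{d\zeta}\norm f_2^2$, and balance is not mentioned. Some assumption of this kind is necessary. For $\vec k=(1,n-1)$ every function has degree at most $1$, and the symmetric coupling that changes as few coordinates as possible has $\zeta\leq1/n$. With probability $(1-1/n)^n$ the string $\by$ contains no $1$, and then $\bx$ is uniform. So for $f$ of mean $0$, the left hand side is at least $(1-1/n)^n\norm f_2^2$.} The reduction to eigenfunctions that depend on few coordinates is taken from that paper.

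\begin{proposition}
Let $\U_{\vec k}$ be $\alpha$-balanced, and let $\C,\C'$ be $\zeta$-couplings between $\U_{\vec k}$ and $\nu_{\vec k}^{\otimes n}$. If $f\colon\U_{\vec k}\to\R$ has degree at most $d$, then
\[
\E_{(\bx,\by)\sim\C'}\left[(f(\bx)-\T_{\C}f(\by))^2\right]\leq\frac{16d\zeta}{\alpha^2}\norm f_2^2.
\]
\end{proposition}
\begin{proof}
Define $\mathrm Lf(y)=\E[f(y)-f(\tau_{{\bf p},{\bf q}}y)]$, where ${\bf p},{\bf q}\in[n]$ are independent and uniform. Splitting according to the two swapped symbols gives
\[
\inner f{\mathrm Lf}=\frac12\sum_{a\neq b}\nu_{\vec k}(a)\nu_{\vec k}(b)\,\theta_{a,b}(f)^2\geq\alpha^2\theta(f)^2.
\]
The operator $\mathrm L$ is self-adjoint and commutes with permutations of the coordinates. For $J\subseteq[n]$, the functions that depend only on $y_J$ are exactly those invariant under all permutations fixing $J$ pointwise, so $\mathrm L$ preserves this space. Its norm on this space is at most $2\Pr[{\bf p}\in J\text{ or }{\bf q}\in J]\leq4|J|/n$. Hence $f$ is a sum of eigenfunctions with eigenvalues at most $4d/n$, and so $\theta(f)^2\leq4d\norm f_2^2/(\alpha^2n)$.

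Given $(\bx,\by)\sim\C'$, draw $\bx'$ from $\C$ conditioned on its second string being $\by$. The pair $(\bx,\bx')$ is symmetric, and $\E[\Delta(\bx,\bx')]\leq2\zeta n$. By Jensen's inequality and Lemma~\ref{lem:many},
\[
\E\left[(f(\bx)-\T_{\C}f(\by))^2\right]\leq\E\left[(f(\bx)-f(\bx'))^2\right]=\E\left[\dist_f(\bx,\bx')^2\right]\leq4\zeta n\,\theta(f)^2.\qedhere
\]
\end{proof}

\end{document}
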